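# Relaxation oscillations, mixed-mode oscillations and chaos in the Olsen model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuehn and Szmolyan proved that the Olsen model has stable relaxation oscillations for one numerical choice of four parameters, an unspecified interval of the inflow $\mu$, and two special scalings of a small parameter $\delta$. We show that their singular cycles exist exactly when $\mu>1+\alpha/(2\xi)$ and that they are unique. Under a spectral condition satisfied by their parameters, we obtain stable periodic orbits on this entire half-line, with no relation imposed between the small parameters $\varepsilon$ and $\delta$. On the same half-line we then treat the regime $\varepsilon_b\sim\varepsilon^2$, which they left open. There we prove that the model has infinitely many periodic mixed-mode oscillations and positive topological entropy. No computer assistance is used.

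## 1. Introduction

In the scaling of [KS], Olsen's model [O] of the peroxidase–oxidase reaction is

$$
\begin{aligned}
a'&=\mu-\alpha a-aby, & \varepsilon^2x'&=(b-\xi)x-x^2+3aby+\delta,\\
b'&=\beta(1-bx-aby), & \varepsilon^2y'&=\kappa(x^2-y-aby).
\end{aligned}\tag{1}
$$

Here $\delta\ge0$, the other parameters are positive, and $\beta$ is called $\epsilon_b$ in [KS]. Put
$$\eta=\varepsilon^2,\qquad m=\frac\mu\alpha,\qquad a_*=\frac1{2\xi},\qquad \mu_*=1+\frac{\alpha}{2\xi}.$$

### Previous results

The best rigorous result I know on oscillations of (1) is Theorem 2.2 of Kuehn and Szmolyan [KS]. It fixes $(\alpha,\beta,\xi,\kappa)=(0.37,0.062,0.98,3.93)$. It gives a stable relaxation oscillation for small $\varepsilon$ and $\mu$ in some open interval, in two cases:

- the *canard case* $\delta=O(\eta e^{-K_1/\eta})$;
- the *jump case* $\delta=K_2\eta$.

The number $\mu_*$ appears in their proof, in a sign condition used to find that interval. They exclude singular cycles for $\mu<1$.

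Mixed-mode oscillations and chaos in (1) are known numerically [O, DKO]. Their existence is left open in [KS, §8]. The survey [K+] expects that a rigorous treatment may need computer assistance.

The general entry–exit theory [DS, HR] concerns invariant faces, which (1) loses when $\delta>0$. Beldiman and Halanay [BH] recently showed that an exponentially small inflow truncates the delay near such a face, and deduced the effect on cycles of planar networks. As they note, Olsen's model lies outside their assumptions.

### Singular cycles

Write $b=\xi+\beta z$ and $p=(a,z)$, always with $a,b>0$. Put
$$g(p)=2-\frac1{ab},\qquad \ell(p)=a-z.$$
Along each line $\ell=\text{const}$, the function $g$ is strictly increasing and strictly concave. It has one zero, and a nonintegrable singularity where $ab=0$.

Let $G\ge0$ solve $G_a+G_z=g$ with $G=0$ on $\{g=0\}$. If $g(p)>0$, there is a unique point $R(p)$ with $g<0$ and the same values of $\ell$ and $G$. Both $G$ and $R$ are smooth in $(p,\beta)$, including at $\beta=0$.

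The *slow flow* is $a'=\mu-\alpha a$, $z'=1$. For $L\in[0,\infty]$ and $p_0=(a_0,z_0)$ with $z_0<0$, let $p_1=S_L(p_0)$ be the point of the slow orbit of $p_0$ with
$$z_1=\min(-z_0,L).$$
If $g(p_1)>0$ and $R(p_1)=p_0$, we obtain a *singular cycle* $\Gamma_L$ with *landing point* $p_0$. In the coordinates $(a,b,\varepsilon x,\eta y)$ it consists of the slow arc from $p_0$ to $p_1$ in $\{x=y=0\}$ and the loop
$$\eta y=\kappa\big(G(p_1)-G(p)\big),\qquad (\varepsilon x)^2=3ab\,\eta y,\qquad p\in[p_0,p_1].$$
The jump and canard cycles of [KS] are $\Gamma_0$ and $\Gamma_\infty$.

### New results

**Theorem A.** *Fix $\alpha,\beta,\xi,\kappa,\mu>0$.*

*(i) For every $L\in[0,\infty]$ there is exactly one singular cycle $\Gamma_L$ if $\mu>\mu_*$, and none if $\mu\le\mu_*$.*

*(ii) Let $\mu>\mu_*$. Assume $\kappa\ge2\xi$ or, more generally, that*
$$\kappa(1+ab)+2(b-\xi)>0\tag{2}$$
*at the landing point of every $\Gamma_L$. Then there are $\varepsilon_0,\delta_0>0$ and $\vartheta<1$ such that, for **all** $(\varepsilon,\delta)\in(0,\varepsilon_0]\times[0,\delta_0]$, system (1) has a periodic orbit with these properties.*

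- *Its three nontrivial Floquet multipliers have modulus at most $\vartheta$.*
- *It gives the only fixed point of the return map on a section whose size is independent of $\varepsilon$ and $\delta$.*
- *As $(\varepsilon,\delta)\to(0,0)$ in any manner, its Hausdorff distance from $\Gamma_L$ in the above coordinates tends to zero, where*
$$L=\varepsilon\sqrt{(2/\beta)\log(1/\delta)}\qquad(L=\infty\text{ if }\delta=0).\tag{3}$$

The parameters of [KS] satisfy $\kappa\ge2\xi$. Theorem A covers both of their cases, the whole range between them, and the range $\eta\ll\delta\le\delta_0$. It also shows that an exponentially small $\delta$ gives maximal delay only when the exponent is large enough.

For the second theorem let $\mu>\mu_*$. Define $a_-\in(0,a_*)$ by $2\xi a_--\log a_-=2\xi m-\log m$, and put
$$t(a)=\frac1\alpha\log\frac{m-a}{m-a_*},\qquad f_*=\frac{\alpha+4\xi\mu}{3},\qquad \lambda_*=\frac{2f_*}{m-a_--t(a_-)}.$$
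Here $t(a)$ is the time the slow flow takes from $a$ to $a_*$. Since $a'>1$ on $[a_-,a_*]$, the last denominator lies in $(0,m)$. Hence $\lambda_*>8\alpha\xi/3$.

Put $w=x+y/\kappa$. Given $\rho>0$, a *spike* is an excursion into $\{w>\rho\}$. Its *size* is the amount by which $a$ drops during it.

**Theorem B.** *Fix $\alpha,\xi,\kappa>0$, $\mu>\mu_*$, $0<\lambda<\lambda_*$ and $0<\gamma<(m-a_-)/2$. Call a spike small if its size is at most $\gamma$, and large if its size is at least $m-a_--\gamma$. For every sufficiently large integer $s$ there are $\rho,\varepsilon_0,d_0>0$ such that the following holds whenever*
$$0<\varepsilon\le\varepsilon_0,\qquad \beta=\lambda\varepsilon^2,\qquad 0\le\delta\le d_0\varepsilon^4.$$

*(i) For every sequence $(s_i)\in\{s,\dots,2s\}^{\mathbb Z}$ there is a bounded positive solution whose spikes form consecutive blocks, the $i$-th block consisting of $s_i$ small spikes and then one large spike. If the sequence is periodic, the solution can be chosen periodic.*

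*(ii) The flow has a compact invariant set of positive topological entropy.*

*Both conclusions persist under sufficiently small changes of all seven parameters.*

Both theorems are asymptotic. Like [KS], they do not cover Olsen's value $\mu=0.97$. The chaotic set is not claimed to be attracting. The proofs use no results from [KS].

**Conventions.** The letters $c,C$ denote positive constants, and $u\asymp v$ means $cv\le u\le Cv$. Limits are proved along arbitrary sequences of parameters and initial points, so they are uniform on compact sets. The symbol $\Delta$ denotes a first variation.

## 2. Spikes

Put $q=y/x^2$, $Q=3abq-1$ and $H=\eta w+G(p)$. Direct computation gives
$$\eta w'=\beta zx+ab\,g\,y+\delta,\tag{4}$$
$$\eta q'=\kappa-q\big[\kappa(1+ab)+2\beta z+2xQ+2\delta/x\big],\tag{5}$$
$$\ell'=\mu-1-\alpha a+bx,\qquad H'=\beta zx+\delta+G_a(\mu-\alpha a)+G_z(1-bx).\tag{6}$$
The variable $y$, which reaches order $1/\eta$ in a spike, does not occur in (6).

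**Lemma 1.** *Let $\Omega$ be a compact set of pairs $a,b>0$ satisfying (2). There are $0<q_-<q_+$ such that, for $\delta\le1$ and all $\eta,\beta$, the conditions*
$$x>0,\qquad x\ge\frac{\delta}{\xi+2},\qquad q_-\le q\le q_+\tag{7}$$
*persist while $(a,b)\in\Omega$. At positive times $q_-<q<q_+$.*

*Proof.* The conditions on $x$ persist because $\eta x'\ge\delta-(\xi+x)x$. For large $q$ we have $Q\ge0$, so (2) and (5) give $\eta q'\le\kappa-cq<0$. For small $q$ we have $Q\le0$, so $\eta q'\ge\kappa-Cq>0$. ∎

We use $(p,q)$ as coordinates on $\{w=\rho\}$. Points there with $q\in[q_-,q_+]$ satisfy (7) when $\delta$ is small.

**Lemma 2.** *Fix $\rho>0$ and let $\eta,\delta\to0$. Consider solutions starting at $(p_1,q_1)$ on $\{w=\rho\}$, with $q_1\in[q_-,q_+]$. Suppose that $(p_1,\beta)$ converges, possibly with $\beta\to0$, and that in the limit:*

- *$g(p_1)>0$;*
- *$b\ge\xi$ at $p_1$ and $b\le\xi$ at $R(p_1)$;*
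- *$(a,b)\in\operatorname{int}\Omega$ on the segment $[R(p_1),p_1]$.*

*Then the solution makes a spike of duration $O(\eta\log(1/\eta))$. It ends transversally at a point $(p_2,q_2)$ with $p_2=R(p_1)+o(1)$. During the spike, $\ell$ and $H$ change by $o(1)$ and $xQ=O(1)$. If $|\Delta p_1|+|\Delta q_1|\le1$, then*
$$\Delta p_2=DR(p_1)\Delta p_1+o(1),\qquad \Delta q_2=O(\eta^{-1/4}).$$

*Proof.* Constants in this proof may depend on $\rho$.

*The orbit.* Follow the solution while $w\ge\rho$, $t\le\sqrt\eta$, and $p$ is in a small fixed neighbourhood of the segment. By (7), $y\asymp x^2\asymp w$. From $a'\le\mu-cy$ we get $\int y\,dt\le C$, and therefore
$$\int_0^t x\,dt\le C\sqrt t.\tag{8}$$
By (6), $\ell$ and $H$ change by $o(1)$. In particular $G(p)+\eta w=G_1+o(1)$, where $G_1=G(p_1)$. So $p$ stays within $o(1)$ of the segment. The spike has three stages.

1. Until $\eta w$ reaches $G_1/2$ we have $g\ge c$. If $w\le\eta^{-1/2}$, then $p=p_1+o(1)$ and so $\beta z\ge-o(1)$. Otherwise $x=o(w)$. In both cases (4) gives $\eta w'\ge cw$.
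2. While $\eta w\ge G_1/2$ we have $a'\le-c/\eta$, so this stage lasts $O(\eta)$. When $\eta w=G_1/2$, we have $|g|\ge c$ and $w'$ has the sign of $g$. So the stage ends with $g\le-c$.
3. The argument of stage 1, with $R(p_1)$ in place of $p_1$, now gives $\eta w'\le-cw$ until $w=\rho$.

This proves the claims about the duration and the endpoint. It also shows that, for each $M$, the time spent in $\{x\le M\}$ is $O_M(\eta)$.

By (4) and (5), $\eta(\log w)'=O(1)$ and $\eta Q'=O(1)-6abq\,xQ$. Thus $Z=\sqrt w\,Q$ satisfies $\eta Z'=O(\sqrt w)-6abq\,xZ$. Since $x\asymp\sqrt w$, the function $Z$ stays bounded. Hence $xQ=O(1)$.

*The derivative.* For variations at fixed time put $X_1=\Delta x/x$ and $X_2=\Delta y/y$. Then
$$
\begin{aligned}
\eta X_1'&=-\big((Q+2)x+\delta/x\big)X_1+(Q+1)xX_2+O(x)|\Delta p|,\\
\eta X_2'&=(\kappa/q)(2X_1-X_2)+O(|\Delta p|),\\
\Delta p'&=O(y)\big(|\Delta p|+|X_1|+|X_2|\big).
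\end{aligned}
$$
For a small constant $\sigma>0$ let
$$n=\max\big\{|X_1|/(1+\sigma),\ |X_2|/2,\ |\Delta p|/\sigma^2\big\}.$$
Note that $Q+1>0$. When the first, second or third term attains the maximum, its logarithmic growth rate is at most, respectively,
$$\frac{xQ-\sigma x+C\sigma^2x}{(1+\sigma)\eta},\qquad \frac{C\sigma}\eta,\qquad \frac{Cy}{\sigma^2}.$$
The first rate is at most $C/\eta$, and it is positive only for a time $O_\sigma(\eta)$. The third has bounded integral. Hence $n\le C_\sigma\eta^{-C\sigma}$. Choose $\sigma$ so that $n=O(\eta^{-1/4})$.

By (6), $\Delta\ell'$ and $\Delta H'$ are $O(xn)$. By (8), their integrals are $O(\eta^{1/4}\sqrt{\log(1/\eta)})=o(1)$. The variation of the arrival time is $-\Delta w/w'=O(\eta^{3/4})$. It contributes $o(1)$ to $\Delta\ell$ and $\Delta H$, and $O(\eta^{-1/4})$ to $\Delta q$.

Finally, $\Delta H=\Delta G$ on $\{w=\rho\}$. The functions $(\ell,G)$ are local coordinates wherever $g\ne0$, and $R$ preserves them. The formula for $\Delta p_2$ follows. ∎

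A *quiet phase* is an excursion into $\{w<\rho\}$. The *return map* $P$ follows a solution through one quiet phase and the next spike.

## 3. The singular cycles

**Proof of Theorem A(i).** Let $T=z_1-z_0>0$. The exit rule is equivalent to $z_1=\min(T/2,L)$. The condition $\ell(p_0)=\ell(p_1)$ says $a_1-a_0=T$. Together with $m-a_1=e^{-\alpha T}(m-a_0)$, these determine the midpoint of the segment $[p_0,p_1]$:
$$\bar a=m-\frac T2\coth\frac{\alpha T}2,\qquad \bar b=\xi+\beta\min(0,L-T/2).$$
The remaining condition $G(p_0)=G(p_1)$ reads
$$\Psi(T):=\int_{-1/2}^{1/2}\frac{du}{(\bar a+Tu)(\bar b+\beta Tu)}=2.$$

The function $\bar a$ decreases strictly from $(\mu-1)/\alpha$, and $\bar b$ is nonincreasing from $\xi$. If $\mu\le1$, no $T$ gives $a_0>0$. If $\mu>1$, the conditions $a_0,b_0>0$ define an interval $(0,T_{\max})$, and $\Psi\to\infty$ at its right end by Fatou's lemma.

For fixed $\bar a,\bar b$, the integral is the mean of a convex function over a centred interval of length $T$. It is therefore nondecreasing in $T$. It is also strictly decreasing in $\bar a$ and $\bar b$. So $\Psi$ is strictly increasing.

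Since $\Psi(0+)=\alpha/((\mu-1)\xi)$, a root exists exactly when $\mu>\mu_*$, and it is unique. At the root $g$ has mean zero on the segment, so $g(p_0)<0<g(p_1)$. ∎

Write $p_L$ for the landing point of $\Gamma_L$. It is continuous in $L$, and constant for $L\ge m/2$ because $T<m$.

By concavity, $g>0$ at the midpoint of the segment. At time $T/2$ the slow arc has $a>\bar a$ and $b=\bar b\le\xi$. Both $a$ and $b$ increase along the slow orbit. Hence
$$g>0\text{ on the part }z\ge0\text{ of the slow orbit of }p_L.\tag{9}$$

For any slow arc put $E=e^{-\alpha T}$ and $\nu=\mu-\alpha a_1$. For $\theta\in[0,1]$ let $S'_\theta$ be the linear map
$$\Delta z_1=-\theta\,\Delta z_0,\qquad \Delta a_1=E\,\Delta a_0+\nu(\Delta z_1-\Delta z_0).\tag{10}$$
The two smooth branches of $S_L$ have derivatives $S'_0$ and $S'_1$. On $\Gamma_L$ put $M_\theta=DR(p_1)S'_\theta$. This matrix is affine in $\theta$.

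**Lemma 3.** *For all $L\in[0,\infty]$ and $\theta\in[0,1]$, the spectral radius of $M_\theta$ is less than $1$.*

*Proof.* On the cycle $\nu=\alpha T/(e^{\alpha T}-1)$. The inequalities $1-e^{-u}<u<\sinh u$ for $u>0$ give
$$E<\nu<\frac{1+E}2.$$
Put
$$k_1=\frac{g(p_1)}{|g(p_0)|},\qquad k_2=\frac1{|g(p_0)|}\int_{z_0}^{z_1}g_a\,dz,$$
with the integral along the segment. Since $g$ is strictly concave with mean zero, $0<k_1<1$. Since $g_a,g_z>0$ and $\int(g_a+g_z)\,dz=g(p_1)-g(p_0)$, we have $0<k_2<1+k_1$.

Differentiating the relation $\int g\,dz=0$ that defines $R$ gives $\Delta\ell_2=\Delta\ell_1$ and $\Delta z_2=-k_1\Delta z_1-k_2\Delta\ell_1$. In the coordinates $(\ell,z)$, therefore,
$$M_\theta=\begin{pmatrix}E&n_\theta\\-k_2E&\theta k_1-k_2n_\theta\end{pmatrix},\qquad n_\theta=E+\theta-(1+\theta)\nu.$$
Its determinant is $\theta Ek_1\in[0,1)$. It remains to prove positivity of
$$1-\operatorname{tr}+\det=(1-E)(1-\theta k_1)+k_2n_\theta,$$
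$$1+\operatorname{tr}+\det=(1+E)(1+\theta k_1)-k_2n_\theta.$$
Both are affine in $\theta$. They are positive at $\theta=0$ because $-(1-E)/2<n_0<0$ and $k_2<2$. They are positive at $\theta=1$ because $0<n_1<1+E$ and $k_2<1+k_1$. ∎

## 4. Proof of Theorem A(ii)

Let $L$ be given by (3), and let $D_L$ be the closed disc of small radius $r$ about $p_L$. Fix $z_{\max}$ larger than $|z|+1$ on all these discs.

The left side of (2) increases with $a$ and $b$. So we can choose $\Omega$ whose interior contains the segments of all $\Gamma_L$ and all slow arcs from the discs up to $z=z_{\max}$. For small $r$ we have $z,g\le-c$ on $D_L$. By (9), we also have $g\ge c$ on the parts $z\ge-c$ of those arcs.

Our section is $\Sigma=D_L\times[q_-,q_+]\subset\{w=\rho\}$. In this part of the paper, constants are independent of $L$ and of the small numbers $r,\rho$, unless written $C_\rho$. The symbol $o(1)$ refers to $\eta,\delta\to0$ with $r,\rho$ fixed.

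**Lemma 4.** *The solution from $(p_0,q_0)\in\Sigma$ makes a quiet phase in which $p$ stays within $o(1)$ of the slow orbit. It ends transversally at $(p_1,q_1)$, where $p_1=S_L(p_0)+o(1)$. There is $\theta\in[0,1]$, depending on the solution, such that $|\Delta p_0|+\sqrt\eta\,|\Delta q_0|\le1$ implies*
$$\Delta p_1=S'_\theta\Delta p_0+O(\rho),\qquad |\Delta q_1|\le C_\rho.$$

*Proof.* While $w\le\rho$ we have $y\asymp x^2$, $\delta\le Cx$, and $d:=1-bx-aby=1+O(x)$. Use $z$ as the independent variable. Stop at the first return to $w=\rho$ or at $z_{\max}$, and call the stopping value $z_1$.

The function $a$ differs from the slow solution by $O(\int x\,dz)=O(\rho)$, so $(a,b)$ stays in $\Omega$. Moreover,
$$\eta(\log x)_z=\beta z+O(x)+\frac{\delta}{xd}.\tag{11}$$

*Step 1: the exit point.* Near $z_0$, equation (4) gives $\eta w_z\le-cw+2\delta$. So $w$ falls below any fixed $\rho'\in(0,\rho)$ within a distance $o(1)$. By (4), it cannot recross $\rho'$ while $z\le-C\rho'$. Since $\rho'$ is arbitrary, $w=o(1)$ on an interval $[z_0+o(1),-o(1)]$. In particular $z_1\ge-o(1)$.

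After that interval $g\ge c$, so
$$\eta w_z\ge cw^2-o(1)w.\tag{12}$$
Once $w$ reaches $\rho'$ again, the remaining distance to $z_1$ is therefore $o(1)$. This proves $\int x\,dz=o(1)$.

Integrating (11) from $z_0$ gives $z_1^2\le z_0^2+o(1)$. Thus $z_1<z_{\max}$ and $w(z_1)=\rho$. By (12),
$$w_z(z_1)\ge c\rho^2/\eta.\tag{13}$$
If $z_1>0$, integrating (11) from $0$, where $x\ge c\delta$, gives $z_1^2\le L^2+o(1)$. Conversely, variation of constants in (11) gives
$$\rho/2\le x(z_1)\le e^{o(1)/\eta}\Big(e^{\beta(z_1^2-z_0^2)/2\eta}+\delta e^{\beta z_1^2/2\eta}\Big).$$
Hence $z_1=\min(|z_0|,L)+o(1)$.

*Step 2: the linearised equation.* Write $v=(x,y)^{\mathsf T}$ and $\eta v_z=F(z,a,v)$. Along the solution $F_1=O(x)$, $F_2=O(x^2)$, $F_a=O(x^2)$, and
$$J:=F_v=\begin{pmatrix}\beta z+O(x)&3ab+O(x)\\2\kappa x+O(x^2)&-\kappa(1+ab)+O(x)\end{pmatrix}.$$
Differentiating along the solution gives
$$\eta v_{zz}=Jv_z+f,\qquad f=\beta xe_1+O(x^2).\tag{14}$$
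The off-diagonal entries of $J$ are positive. So the propagator $\Phi(z,\zeta)$ of $\eta V_z=JV$ is nonnegative for $z\ge\zeta$. Let $\pi=(1,1/\kappa)$, so that $w=\pi v$, and put $\varphi(z,\zeta)=\pi\Phi(z,\zeta)e_1$.

The ratio $k=\pi\Phi e_2/\pi\Phi e_1$ equals $1/\kappa$ at $\zeta=z$. By (2),
$$-\eta k_\zeta=J_{12}+(J_{22}-J_{11})k-J_{21}k^2\le C-ck.$$
Therefore $\|\Phi(z,\zeta)\|\le C\varphi(z,\zeta)$.

Similarly, for $\Phi(z,z_0)$ the ratio $j=\Phi_{21}/(x\Phi_{11})$ starts at zero. By (11) and (2),
$$\eta j_z\le C-\big(\kappa(1+ab)+2\beta z-C\rho\big)j\le C-cj.$$
Thus $\Phi_{21}\le Cx\Phi_{11}$, and
$$\varphi(z,z_0)=(1+O(\rho))\exp\Big(\frac1\eta\int_{z_0}^z(\beta\zeta+O(x))\,d\zeta\Big).\tag{15}$$

Define
$$W(z)=-\pi\Phi(z,z_0)v_z(z_0),\qquad U(z)=\frac1\eta\int_{z_0}^z x(\zeta)\varphi(z,\zeta)\,d\zeta,\qquad \theta=\frac{W(z_1)}{w_z(z_1)}.$$
Since $\eta v_z(z_0)=\beta z_0\rho e_1+O(\rho^2)$, we have
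$$W(z)=(1+O(\rho))\,\frac{\beta|z_0|\rho}{\eta}\,\varphi(z,z_0).\tag{16}$$
Variation of constants in (14) gives $w_z=-W+(\beta+O(\rho))U$. Hence
$$U\le C(w_z+W).\tag{17}$$

*Step 3: bounds for $W$.* We claim that
$$\varphi(z,z_0)\le C,\qquad \int_{z_0}^{z_1}W\,dz\le C\rho,\qquad 0\le\theta\le1+C\rho.\tag{18}$$
If $z_1\le|z_0|/2$, then (15) gives $\varphi(z,z_0)\le2e^{-c(z-z_0)/\eta}$. The claim follows from (13) and (16).

Now let $z_1>|z_0|/2$. Integrating (11) backwards from $z_1$ gives
$$x\le\rho e^{-c(z_1-z)/\eta}\qquad\text{for }z\ge-z_1/2.$$
In particular $\delta\le Cx(0)\le C\rho e^{-c/\eta}$. For $z\le-z_1/2$ we have $\eta x_z\le-cx+2\delta$. Together these bounds give $\int x\,dz\le C\rho\eta$. By (15) and (11),
$$\varphi(z,z_0)=(1+O(\rho))\,e^{\beta(z^2-z_0^2)/2\eta}\le(1+C\rho)\,x(z)/\rho.\tag{19}$$
This proves the first two bounds in (18). Since $\eta w_z(z_1)=(1+O(\rho))\beta z_1\rho$, we also get
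$$\theta=(1+O(\rho))\,\frac{|z_0|}{z_1}\,e^{\beta(z_1^2-z_0^2)/2\eta}.$$
If $z_1\ge|z_0|$, the third bound follows from (19). Otherwise it holds because $u^{-1}e^{\beta u^2/2\eta}$ increases for $u\ge\sqrt{\eta/\beta}$.

*Step 4: the variation of $p_1$.* Let $(A,V)$ be the variation of $(a,v)$ at fixed $z$. Then
$$A_z=(-\alpha+O(x))A+O(|V|),\qquad \eta V_z=JV+F_aA,$$
$$A(z_0)=\Delta a_0-a_z(z_0)\Delta z_0,\qquad V(z_0)=\Delta v_0-v_z(z_0)\Delta z_0,$$
where $|\Delta v_0|\le C\eta^{-1/2}$. With $\hat A=\sup|A|$, Step 2 gives
$$|V|\le CW+C\rho\hat AU,\qquad \pi V=(\Delta z_0+o(1))W+O(\rho\hat AU).$$
Because $w(z_0)=w(z_1)$, (17) and (18) give $\int U\,dz\le C\rho$. Hence $\hat A\le C+C\rho^2\hat A$. It follows that $\hat A\le C$, that $\int|V|\,dz\le C\rho$, and that $A(z_1)=EA(z_0)+O(\rho)$.

At the exit, using (17) again,
$$\Delta z_1=-\frac{\pi V(z_1)}{w_z(z_1)}=-\theta\Delta z_0+O(\rho),\qquad \Delta a_1=A(z_1)+a_z(z_1)\Delta z_1.$$
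This is (10) up to $O(\rho)$. By (18), we may replace $\theta$ by $\min(\theta,1)$.

*Step 5: the variation of $q_1$.* The determinant $\Xi=\det(V,v_z)$ satisfies
$$\eta\Xi_z=(\operatorname{tr}J)\Xi+A\det(F_a,v_z)+\det(V,f).$$
The preceding bounds give $|V|\le C/\eta$, so the last two terms are $O(x/\eta)$. By (11), $\operatorname{tr}J-\eta(\log x)_z\le-c$. Therefore
$$\eta\,|\Xi/x|_z\le-c\,|\Xi/x|+C/\eta.$$
Since $\Xi(z_0)=O(\eta^{-3/2})$ and $z_1-z_0\ge c$, we obtain $|\Xi(z_1)|\le C/\eta$.

The exit variation $\Delta v_1=V+v_z\Delta z_1$ lies in $\ker\pi$. Hence $|\Xi(z_1)|=|\det(\Delta v_1,v_z)|\asymp|\Delta v_1|\,w_z(z_1)$. By (13), $|\Delta v_1|\le C_\rho$, and so $|\Delta q_1|\le C_\rho$. ∎

**Completion of the proof.** By Lemmas 2 and 4, $P$ is smooth on $\Sigma$. Its $p$-component is $R(S_L(p))+o(1)$, and its $q$-component lies in $(q_-,q_+)$. In the coordinates $(p,\sqrt\eta\,q)$, at each point of $\Sigma$,
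$$DP=\begin{pmatrix}M_\theta&0\\0&0\end{pmatrix}+O(r+\rho)+o(1)\quad\text{for some }\theta\in[0,1].\tag{20}$$
Since $M_\theta$ is affine in $\theta$, every average of $DP$ along a segment has the same form.

By Lemma 3 and compactness in $(L,\theta)$, we can fix $r,\rho$, and then $\varepsilon_0,\delta_0$, so that all such matrices have spectral radius at most some $\vartheta<1$. The difference of two distinct fixed points would be an eigenvector of such an average with eigenvalue $1$. So $P$ has at most one fixed point in $\Sigma$, and its multipliers have modulus at most $\vartheta$.

For existence, integrate the derivative of the piecewise smooth map $R\circ S_L$ along a segment. This gives
$$R(S_L(p))-p_L=(M_\theta+O(r))(p-p_L)\quad\text{for some }\theta\in[0,1].\tag{21}$$
Join $P$ by a straight-line homotopy to the affine map
$$(p,q)\mapsto\Big(p_L+M_0(p-p_L),\ \tfrac12(q_-+q_+)\Big).$$
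The homotopy has no fixed point with $q=q_\pm$. It has none with $p\in\partial D_L$, by (21) and the uniform invertibility of $I-M_\theta$. Hence the Brouwer degree of $\mathrm{id}-P$ on $\Sigma$ is $\operatorname{sign}\det(I-M_0)=1$, and a fixed point exists.

By (21), the fixed point has $p=p_L+o(1)$. Its quiet phase converges to the slow arc by Lemma 4. During its spike, Lemma 2 gives $\eta y=\kappa(G(p_1)-G(p))+o(1)$ and $\eta(3aby-x^2)=\eta x\cdot xQ=o(1)$. This proves the convergence to $\Gamma_L$. ∎

## 5. An impact system for $\beta=\lambda\varepsilon^2$

From now on the hypotheses of Theorem B hold. Put $B=\lambda z$, so that $b=\xi+\eta B$, and use $p=(a,B)$. At $\beta=0$ the function $G$ depends only on $a$, and
$$\sigma=\operatorname{sign}(a-a_*)\sqrt{G(a)}$$
is a smooth increasing coordinate on $(0,\infty)$.

Define a map $\Pi$ of $(0,a_*)\times\mathbb R$ into itself in two stages.

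**Flight.** Starting from $(a_0,B_0)$ and $u=0$, solve
$$a'=\mu-\alpha a,\qquad B'=\lambda,\qquad u'=-Bu-h(a),\qquad h(a)=\frac{2\xi a-1}{1+\xi a},\tag{22}$$
until $u$ returns to zero. The duration $T$ is determined by
$$\int_0^Th(a(t))e^{\Lambda(t)}\,dt=0,\qquad \Lambda(t)=B_0t+\lambda t^2/2.\tag{23}$$
The function $h(a(t))$ changes sign once, from negative to positive, and has a positive limit. So $T>0$ exists and is unique, with $a(T)\in(a_*,m)$ and $u'(T)<0$. It depends smoothly on the initial point.

**Impact.** Apply $R$ with $\beta=0$. This replaces $\sigma$ by $-\sigma$ and preserves $B-\lambda a$. The new value of $a$ lies in $(a_-,a_*)$.

In Lemma 1 take $\Omega=[a_-/4,2m]\times[\xi-c,\xi+c]$. For every $\kappa>0$, condition (2) holds there if $c$ is small.

**Lemma 5.** *Let $\mathcal K\subset(a_-/2,a_*)\times\mathbb R$ be compact and let $\gamma'>0$. Choose $\rho$ sufficiently small, and then $\eta$ and $\delta/\eta^2$ sufficiently small. Then $P$ is defined and continuous on $\mathcal K\times[q_-,q_+]$, with transversal crossings of $\{w=\rho\}$. Its $p$-component is within $\gamma'$ of $\Pi$, and its $q$-component lies in $(q_-,q_+)$. The size of the spike is within $\gamma'$ of the drop in $a$ at the impact.*

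*Proof.* Put $u=\eta/w$. By (4),
$$u'=-Bu\,\frac xw-(2ab-1)\,q\,\frac{x^2}{w^2}-\frac{\delta}{\eta^2}u^2,\qquad u(0)=\frac\eta\rho.$$
Follow the solution while $w\le\rho$, $t\le T+1$, and $u$ is at most $1$ plus the maximum of $u$ over the flight (22). Constants are independent of $\rho$.

On this interval $x/w=1+O(\rho)$ and $\delta/x\le C\delta u/\eta=o(1)$. By (5), $\eta q'=\kappa-\kappa(1+\xi a)q+O(\rho)$. Since $a'$ is bounded,
$$q=\frac1{1+\xi a}+O(\rho)+O(e^{-\kappa t/\eta}).$$
Thus $(a,B,u)$ satisfies (22) up to errors whose absolute values have integral $O(\rho)$. By Gronwall's inequality it is $O(\rho)$-close to the solution of (22). In particular, the imposed bound on $u$ is never reached.

While $a\le a_*-c$, equation (4) gives $w'<0$ on $\{w=\rho\}$. So there is no return near $t=0$. The function $u$ in (22) is positive on $(0,T)$ and crosses zero transversally at $T$. Hence the quiet phase ends at time $T+O(\rho)$.

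At that time $a\ge a_*+c$, so $w'>0$. Now apply Lemma 2 with $\beta\to0$. ∎

## 6. Long orbits of the impact system

We start $\Pi$ at a large positive value of $B$. The impacts then shrink while $B$ decreases, and grow again once $B+f_*<0$. We show that they stop being small when $B+f_*$ has approximately reversed its initial value. A long flight can then reverse the sign of $B$ itself. The two reflections have different centres, which gives a gain of $2f_*$. The condition $\lambda<\lambda_*$ says that this gain exceeds the net loss in the rest of the cycle.

Define $D>0$ by
$$3D=2f_*-\lambda\big(m-a_--t(a_-)\big).$$
Choose a compact interval $\mathcal A\subset(a_-/2,a_*)$, with $a_-$ in its interior, on which $\lambda|t(a)-t(a_-)|\le D/4$. For large $K$ put
$$\mathcal R=\mathcal A\times[K,K+D],\qquad r_*=K^{-1/2},\qquad \omega=\lambda(\mu-\mu_*)>0.$$
In this section $o(1)$ refers to $K\to\infty$, and constants are independent of $K$.

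For $p\in\mathcal R$ write $(a_n,B_n)=\Pi^n(p)$ and $r_n=-\sigma(a_n)>0$. Flight $n$ runs from $\sigma=-r_n$ to $\sigma=r_{n+1}$ and is followed by impact $n+1$. Let $N=N(p)$ be the number of initial small impacts:
$$r_1,\dots,r_N<r_*\le r_{N+1},$$
with $N=\infty$ if there is no such index.

**Proposition 6.** *Put $\hat Y=B_0+\lambda t(a_0)+f_*$. Uniformly on $\mathcal R$:*

*(a) $N$ is finite and $\log N=\hat Y^2/(6\omega)+O(\log K)$.*

*(b) $B_N=-\hat Y-f_*+o(1)$.*

*(c) If $r_{N+1}=r_*$, then $B_{N+1}<0$, $r_{N+2}>r_*$ and $B_{N+2}>K+2D$.*

*(d) If $B_{N+1}>0$, then impact $N+1$ takes $a$ from $m-o(1)$ to $a_-+o(1)$.*

We first study a single flight. The quantity
$$Y=B-\lambda(a-a_*)+f_*$$
is unchanged at impacts. During flights it satisfies
$$dY/dt=-\omega+\lambda\alpha(a-a_*).\tag{24}$$
Since $g\,da=2\sigma\,d\sigma$, condition (23) for a flight from $\sigma=-r$ to $\sigma=\tilde r$ becomes
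$$\int_{-r}^{\tilde r}\sigma\,\mathcal W(\sigma)\,d\sigma=0,\qquad \mathcal W=\text{const}\cdot\frac{a\,e^{\Lambda}}{(1+\xi a)(\mu-\alpha a)},\qquad \mathcal W(0)=1.\tag{25}$$
We define $\mathcal W$ beyond $\tilde r$ by continuing the equations for $a$ and $B$. Then
$$\frac{d\log\mathcal W}{dt}=B+\alpha+\frac{\mu-\alpha a}{a(1+\xi a)}.$$
At $a=a_*$ the last two terms add up to $f_*$.

Let $\tau>0$ be the value of $dt/d\sigma$ at $\sigma=0$. Let $Y$ and $\tilde Y$ now denote the initial and final values for the flight. If $r\le r_*$, then on $[-r,2r_*]$
$$\frac{d\log\mathcal W}{d\sigma}=\big(Y+O(r+|\sigma|)\big)\big(\tau+O(|\sigma|)\big).\tag{26}$$
Call the flight *short* if $r,\tilde r\le r_*$. For a short flight,
$$T=\tau(r+\tilde r)(1+O(T)),\qquad \tilde Y-Y=-\omega T+O(T^2).\tag{27}$$

**Lemma 7.** *Let $r\le r_*$ and let $K$ be large.*

1. *If $Y\ge1$, then $\tilde r<r$.*
2. *There is $c_1>0$ such that $|Y|\le2K$ and $r\le c_1/K$ imply $\tilde r\le2r$.*
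3. *If the flight is short and $Y\le-1$, then $r<\tilde r$ and $r\le C/|Y|$.*
4. *Suppose the flight is short and $\chi:=(1+|Y|)T\le C_0$. Then $I=Y^2-6\omega\log r$ changes by $O(\chi^2)$ when $(Y,r)$ is replaced by $(\tilde Y,\tilde r)$. If also $|Y|\ge1$, then $\chi^2\le C|Y|\,|r-\tilde r|$. These constants depend on $C_0$.*

*Proof.* The integral in (25) increases with its upper limit when that limit is positive.

(1) By (26), $\mathcal W$ increases on $[-r,r]$. So $\int_{-r}^r\sigma\mathcal W\,d\sigma>0$.

(2) For small $c_1$ we have $1/2\le\mathcal W\le2$ on $[-r,2r]$. So $\int_{-r}^{2r}\sigma\mathcal W\,d\sigma\ge0$.

(3) Now $\mathcal W$ decreases, which gives $r<\tilde r$. With $k=\tau|Y|/2$, equation (26) gives $\sigma\mathcal W\le\sigma e^{-k\sigma}$ on $[-r,\tilde r]$. Hence
$$0<\int_{-r}^\infty\sigma e^{-k\sigma}\,d\sigma=\frac{e^{kr}(1-kr)}{k^2},$$
so $kr<1$.

(4) By (26), $\log\mathcal W=\tau Y\sigma+O(\chi T)$ on $[-r,\tilde r]$. Thus $\mathcal W\asymp1$, and $r\asymp\tilde r$ by (25). Also
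$$\frac{r^2-\tilde r^2}2=\int_{-r}^{\tilde r}\sigma(\mathcal W-1)\,d\sigma=\frac{\tau Y}3(r^3+\tilde r^3)+O(\chi^2T^2).\tag{28}$$
Put $j=(r-\tilde r)/(r+\tilde r)$, so that $r^3+\tilde r^3=(r+\tilde r)^3(1+3j^2)/4$. Equation (28) gives first $j=O(\chi)$ and then $j=YT/6+O(\chi^2)$. Therefore
$$\log(r/\tilde r)=YT/3+O(\chi^2).$$
By (27), $\tilde Y^2-Y^2=-2\omega YT+O(\chi^2)$. The leading terms cancel in the change of $I$.

If $|Y|\ge1$, then by (26) the integrand in (28) has the sign of $Y$ and modulus at least $c|Y|\sigma^2$. Hence $|r-\tilde r|\ge c|Y|T^2$, which gives the last claim. ∎

**Proof of Proposition 6.** Let $Y_n,I_n$ be the values at the start of flight $n$, and let $T_n,\chi_n$ refer to that flight.

*The first flight.* For flight $0$ we have $d\log\mathcal W/d\sigma\asymp K$ on $[-r_0,\sigma_0]$, where $\sigma_0>0$ is small and fixed. Thus $\int_{-r_0}^0|\sigma|\mathcal W\,d\sigma\asymp K^{-2}$. Since $\mathcal W\ge1$ on $[0,\sigma_0]$, equation (25) gives $r_1\le C/K$. Then $\mathcal W\le C$ on $[0,r_1]$, which gives $r_1\ge c/K$. Consequently
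$$Y_1=\hat Y+O(1/K),\qquad I_1=\hat Y^2+O(\log K).$$
Lemma 7(1) shows that $N\ge3$.

*Near conservation of $I$.* Flights $1,\dots,N-1$ are short, so $Y$ decreases along them. We claim that
$$I_n=I_1+O(1)\qquad(1\le n<N).\tag{29}$$
Split the flights $1\le j<n$ into three groups.

- If $Y_j\ge1$, then $r_{j+1}<r_j\le r_1$. So $\chi_j\le C$, and Lemma 7(4) gives
$$\sum\chi_j^2\le CY_1\sum(r_j-r_{j+1})\le CY_1r_1\le C.$$
- If $|Y_j|<1$, then $\chi_j\le2T_j$. By (27) these flights have bounded total duration. So $\sum\chi_j^2\le C$.
- If $Y_j\le-1$, Lemma 7(3) applies to both flights $j$ and $j+1$. So $\chi_j\le C$, and
$$\sum\chi_j^2\le C|Y_n|\sum(r_{j+1}-r_j)\le C|Y_n|r_n\le C.$$

Summing Lemma 7(4) proves (29).

*Parts (a) and (b).* By (29), for $1\le n<N$ we have $|Y_n|\le K+O(1)$ and $r_n\ge ce^{-I_1/6\omega}$. Each of these flights lowers $Y$ by at least $cr_n$. Hence $N\le CKe^{I_1/6\omega}$.

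Since $r_{N+1}\ge r_*>r_N$, Lemma 7(1) gives $Y_N<1$. Two applications of Lemma 7(2) give $r_N>c_1/K$ and $r_{N-1}>c_1/(2K)$. By (29), $Y_{N-1}^2=\hat Y^2+O(\log K)$. Since $Y_N=Y_{N-1}+o(1)$ and $Y_N<1$, we get $Y_N=-\hat Y+o(1)$. This proves (b).

In particular $Y$ crosses $[-1,1]$, so the short flights with $|Y_n|\le1$ have total duration at least $c$. By (29) and Lemma 7(2), each lasts at most $Ce^{-I_1/6\omega}$. Thus $N\ge ce^{I_1/6\omega}$, which proves (a).

*Part (c).* Flight $N$ is short, so $B_{N+1}=B_N+o(1)<0$. Flight $N+1$ reaches $a_*$ at a time $t_1\asymp K^{-1/2}$.

On $[0,1/K]$ we have $h\le-cr_*$ and $e^\Lambda\ge c$. So the part of the integral (23) over $[0,t_1]$ is at most $-cK^{-3/2}$.

Put $t_2=2|B_{N+1}|/\lambda-t_1$. On $[t_1,t_2]$ we have $\Lambda\le\Lambda(t_1)\le-c\sqrt K$. This interval contributes at most $CKe^{-c\sqrt K}$ to (23).

Hence the flight lasts longer than $t_2$. It ends with $a=m-o(1)$, so $r_{N+2}>r_*$, and with $B\ge|B_{N+1}|-o(1)$. The impact lowers $B$ by less than $\lambda(m-a_-)$. By (b),
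$$B_{N+2}\ge B_0+\lambda t(a_0)+2f_*-\lambda(m-a_-)-o(1)\ge K+3D-\tfrac14D-o(1)>K+2D.$$

*Part (d).* Impacts lower $B$. So flight $N$ lasts at least $|B_N|/\lambda\to\infty$, and it ends with $a=m-o(1)$. ∎

## 7. Proof of Theorem B

The argument is in the spirit of covering relations [ZG]. We use only the Poincaré–Miranda theorem: a continuous map from a box in $\mathbb R^k$ to $\mathbb R^k$ has a zero if, for each $i$, its $i$-th component is $\le0$ on the lower $i$-th face and $\ge0$ on the upper one.

Given a large integer $s$, define the large number $K$ by
$$6\omega\log s=\big(K+\lambda t(a_-)+f_*+D/2\big)^2.$$
On the two sides $B=K$ and $B=K+D$ of $\mathcal R$, the number $\hat Y$ lies at least $D/4$ below and above the expression in parentheses, respectively. By Proposition 6(a),
$$N<s\ \text{ on }\{B=K\},\qquad N>2s\ \text{ on }\{B=K+D\}.\tag{30}$$

Write $[v]_{\mathcal I}$ for the point of an interval $\mathcal I$ nearest to $v$. For $s\le n\le2s$ define $\Theta_n$ on $\mathcal R$ by
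$$\Theta_n(p)=\begin{cases}K+2D,&N(p)<n,\\ [B_{n+1}(p)]_{[K-D,\,K+2D]},&N(p)=n,\\ K-D,&N(p)>n.\end{cases}$$

**Each $\Theta_n$ is continuous.** Let $N(p)=j$. If $r_{j+1}>r_*$, then $N$ is constant near $p$. If $r_{j+1}=r_*$, Proposition 6(c) shows that near $p$
$$N\in\{j,j+1\},\qquad B_{j+1}<K-D,\qquad B_{j+2}>K+2D.$$
So near $p$ we have $\Theta_n\equiv K-D$ for $n\le j$ and $\Theta_n\equiv K+2D$ for $n>j$. This proves continuity.

By Proposition 6(d), the following holds when $s$ is large.

> (∗) If $K-D<\Theta_n(p)<K+2D$, then $N(p)=n$, $\Theta_n(p)=B_{n+1}(p)$, and $a_{n+1}(p)$ lies in a fixed compact subset of $\operatorname{int}\mathcal A$. Each of the first $n$ impacts lowers $a$ by less than $\gamma/2$. The next one lowers it by more than $m-a_--\gamma/2$.

Fix such an $s$ and put $\mathcal B=\mathcal R\times[q_-,q_+]$. Apply Lemma 5 on a compact neighbourhood of $\bigcup_{j=0}^{2s}\Pi^j(\mathcal R)$. For suitable $\rho,\varepsilon_0,d_0$, the iterates $P^j$ with $j\le2s+1$ are defined and continuous on $\mathcal B$. Their $p$-components and spike sizes are as close as we like to those of $\Pi^j$.

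Write $P^j_a,P^j_B,P^j_q$ for the components of $P^j$. For $\zeta=(p,q)\in\mathcal B$ and $s\le n\le2s$ we can thus arrange that:

- the error $e_n(\zeta)=P^{n+1}_B(\zeta)-B_{n+1}(p)$ satisfies $|e_n|<D$;
- whenever (∗) applies, $P_a^{n+1}(\zeta)\in\operatorname{int}\mathcal A$, and the solution from $\zeta$ makes $n$ small spikes followed by a large one.

**Periodic sequences.** Let $(s_i)$ have period $k$. On $\mathcal B^k$, with points $\zeta^i=(p^i,q^i)=(a^i,B^i,q^i)$ indexed modulo $k$, consider the $3k$ continuous functions
$$a^{i+1}-\big[P_a^{s_i+1}(\zeta^i)\big]_{\mathcal A},\qquad q^{i+1}-P_q^{s_i+1}(\zeta^i),\qquad B^{i+1}-\Theta_{s_i}(p^i)-e_{s_i}(\zeta^i).$$
Pair them with the coordinates $a^{i+1}$, $q^{i+1}$ and $B^i$, respectively. The first two have the signs required by the Poincaré–Miranda theorem, because the subtracted terms lie in $\mathcal A$ and $[q_-,q_+]$. By (30), the third is negative when $B^i=K$ and positive when $B^i=K+D$. So there is a common zero.

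At this zero, $\Theta_{s_i}(p^i)=B^{i+1}-e_{s_i}(\zeta^i)$ lies in $(K-D,K+2D)$. Hence (∗) applies and both truncations are inactive. Therefore
$$P^{s_i+1}(\zeta^i)=\zeta^{i+1}\quad\text{for all }i.\tag{31}$$
This is a periodic solution of (1) with the prescribed spikes.

**General sequences.** Approximate a given sequence by periodic ones on growing windows. By compactness of $\mathcal B$, a diagonal subsequence gives points $\zeta^i\in\mathcal B$ satisfying (31) for all $i\in\mathbb Z$. The conditions on spike sizes are closed, so they pass to the limit. This proves (i).

**Entropy.** Let $X$ be the union of the full $P$-orbits that satisfy (31) for some sequence in $\{s,\dots,2s\}^{\mathbb Z}$, with all $\zeta^i\in\mathcal B$ and with the corresponding spike sizes. The same diagonal argument shows that $X$ is compact. It is invariant under $P$.

Record a small spike as $0$ and a large spike as $1$. This coding is continuous on $X$, because $\gamma<m-a_--\gamma$. By (i), it maps $X$ onto the subshift of all concatenations of the words $0^n1$ with $s\le n\le2s$. Hence
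$$h_{\rm top}(P|_X)\ge\frac{\log(s+1)}{2s+1}>0.$$
The flow through $X$ is a suspension of $P|_X$ with a continuous positive return time. It therefore has positive topological entropy, which proves (ii).

Finally, we used only finitely many transversal returns of the compact set $\mathcal B$, their uniform closeness to the iterates of $\Pi$, and the inclusion of their $q$-components in $(q_-,q_+)$. These conditions are open in the parameters of (1). ∎
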